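# Spectral asymmetry for matrix bag boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the spectral asymmetry of the Euclidean Dirac operator, on a compact manifold of any even dimension, through an effective boundary operator. The bag boundary condition is defined by an arbitrary invertible Hermitian matrix field. The relation is an equality of real numbers, allows for zero modes and needs no product structure. It involves an explicit integer and a local term. For manifolds of product type we compute the local term in all dimensions, and show that it vanishes whenever the matrix commutes with the field strength. We test the result on a finite cylinder, where we also find that, in four dimensions, the induced Chern–Simons coefficient depends on the chiral angles. Lastly, we obtain the asymmetry on an arbitrary surface for every local self-adjoint elliptic boundary condition.

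MSC: 58J28, 58J32, 35P05

## 1 Introduction

The $\eta$-function, $\eta(s,P)=\sum_{\lambda\neq0}\operatorname{sign}\lambda\,|\lambda|^{-s}$, measures the imbalance between the positive and negative eigenvalues of an operator $P$. Its value at $s=0$ enters the Atiyah–Patodi–Singer (APS) index theorem [1], the phase of fermionic determinants and the fractional vacuum charge [2]. For a Dirac operator in even dimensions, an asymmetry can only be produced by a boundary condition that breaks chirality. The standard example is the chiral bag condition [3], which contains a real angle $\theta$.

Beneventano, Santangelo and Wipf [4] treated two-dimensional manifolds of product type. For constant $\theta$ and an invertible boundary Dirac operator $A$, they obtained $\eta(0,P)=\frac12\eta(0,A)$. Regularity at $s=0$ is established in [5]. The two- and four-dimensional balls were solved in [6], which corrects the value for the disk given in [4]. Variations of the asymmetry in four dimensions were computed in [7]. Ivanov and Vassilevich [8] extended the relation of [4] to product manifolds of any even dimension, for $\theta=0$ and an independent sign on each boundary component. Their formula equates the smooth variations of both sides, and leaves a topological constant undetermined.

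These conditions belong to a much larger class, in which the two chiral components are related on the boundary by an invertible Hermitian matrix $T$. This matrix may depend on position, have eigenvalues of both signs, and fail to commute with the gauge field. We will speak of *matrix bag conditions*. In two dimensions they exhaust the local self-adjoint elliptic conditions [9]. Their spectral flow was determined by Prokhorova [9] for surfaces, and by Gorokhovsky and Lesch [10] in all even dimensions. Spectral flow is a homotopy invariant, so $T$ can be deformed to a covariantly constant matrix in order to compute it. The asymmetry itself changes under such deformations, and we know of no earlier formula for it in this class.

In this paper we prove that, for every matrix bag condition,

$$\eta(0,P_T)=\tfrac12\big[\eta(0,B)+N\big]+\Lambda,\qquad B=(1+T^2)^{-1/2}(AT+TA)(1+T^2)^{-1/2}.\tag{1}$$

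Here $N$ is the integer (14), built from the Cauchy data of harmonic spinors, and $\Lambda$ is a local boundary term. In the product case $\Lambda$ is given by (26) and (27), and it vanishes if $T$ commutes with the field strength. For an arbitrary surface it is given by (32).

Several ingredients come from earlier work. The operator $B$ is the tangential Dirac operator compressed to the allowed boundary values, a construction used for $T=\pm1$ in [8]. The reduction of spectral problems to the boundary is a standard method [11]. For conditions of APS type, integer contributions were related to Cauchy data in [12]. We also rely on Melrose's multiplicative $\eta$-invariant [13] and on the invariance theory of [14].

Section 2 relates the resolvent to a family of boundary operators, and (1) is derived in section 3. In section 4 we evaluate $\Lambda$ for product manifolds. Section 5 treats the finite cylinder, and section 6 treats surfaces with no product assumption. Section 7 contains some comments.

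## 2 The resolvent in terms of boundary operators

Let $X$ be a compact connected Riemannian spin manifold of even dimension $d+1$, with boundary $Y\ne\emptyset$. The spinors are coupled to a Hermitian bundle $E$, with unitary connection $\nabla$ and curvature $F=\nabla^2$. All data are smooth.

Denote by $x$ the distance to $Y$. Near $Y$ we use parallel transport along the normals, absorb the square root of the volume density into the spinor, and identify both chiralities by means of the normal $\gamma$-matrix. The Dirac operator then reads

$$P=\begin{pmatrix}0&-\partial_x+A_x\\ \partial_x+A_x&0\end{pmatrix},\qquad \psi=\begin{pmatrix}f\\ g\end{pmatrix},\qquad A\equiv A_0=-i\gamma^j\nabla_j .\tag{2}$$

The $\gamma^j$ are Hermitian, and $Y$ is oriented so that $\gamma^1\cdots\gamma^d=i^{(d-1)/2}$. Given an invertible Hermitian endomorphism $T$ of $E|_Y$, the condition

$$g=Tf\quad\text{on }Y\tag{3}$$

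defines a self-adjoint elliptic operator $P_T$ [10]. Conjugation by the chirality matrix turns $P_{-T}$ into $-P_T$. The problem of [4] corresponds, after changing the sign of $g$, to $T=e^{-\theta}$, and the numbers $a_n$ of that reference are the eigenvalues of our $A$.

We will repeatedly use Green's formula,

$$\langle P\psi,\psi'\rangle-\langle\psi,P\psi'\rangle=\langle g,f'\rangle_Y-\langle f,g'\rangle_Y .\tag{4}$$

The asymmetry will be obtained by joining $T$ to $-T$ through non-self-adjoint conditions,

$$T_\alpha=T\cos\alpha-i\sin\alpha,\qquad 0\le\alpha\le\pi .$$

Put $z=i\mu$ with $\mu\geq0$, and consider the problem

$$(P-z)\psi=0,\qquad (T_\alpha f-g)|_Y=h.\tag{5}$$

This problem is elliptic with parameter $\mu$. Indeed, for frozen coefficients and $\mu>0$, the decaying solutions satisfy $g=i\mu^{-1}(\sqrt{\xi^2+\mu^2}-\gamma\cdot\xi)f$. The matrix in this relation has positive imaginary part, while $\operatorname{Im}T_\alpha\le0$. For $\mu=0$, the vectors $f$ and $g$ lie in opposite eigenspaces of $\gamma\cdot\xi$, and these are preserved by the invertible matrix $T_\alpha$.

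In particular, the problem has index zero. For $h=0$, equation (4) gives

$$\mu\|\psi\|^2=-\sin\alpha\,\|f\|_Y^2 .$$

By unique continuation, (5) is therefore uniquely solvable, except possibly at $\mu=0$ with $\alpha=0,\pi$. We exclude this exception by assuming, for the time being, that $P_T$ has no zero modes.

Write the solution as $\psi=K_\alpha h$. Let $\Gamma\psi=f|_Y$ and $G_\alpha=\Gamma K_\alpha$. By the resolvent construction for parameter-elliptic problems [15], $G_\alpha(\mu)$ is a classical pseudodifferential operator with parameter, of order zero and smooth in $\alpha$. This means that its symbol has an expansion in terms $\sigma_{-j}$ which are smooth and homogeneous of degree $-j$ in $(\xi,\mu)\neq0$. Each term depends on finitely many derivatives of the data at $Y$.

At $\mu=0$ the two chiralities decouple. Let $\mathcal H\subset L^2(Y)$ be the closed span of the boundary values of solutions $(f,0)$ of $P\psi=0$, and let $\Pi$ be the orthogonal projector on it. By (4), the boundary values of solutions $(0,g)$ are orthogonal to $\mathcal H$. Solvability of (5) at $\alpha=\pi/2$ shows that they span $\mathcal H^\perp$, and that $\Pi=-iG_{\pi/2}(0)$. Thus $\Pi$ is pseudodifferential, with principal symbol $\frac12(1+\gamma\cdot\xi/|\xi|)$.

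We introduce the Toeplitz operators

$$T_{\rm in}=\Pi T\Pi,\qquad T_{\rm out}=(1-\Pi)T(1-\Pi).$$

Projecting (5) on $\mathcal H$, one finds

$$G_\alpha(0)=(\Pi T_\alpha|_{\mathcal H})^{-1}\Pi,\qquad \ker P_T\cong\ker(T_{\rm in}|_{\mathcal H}).\tag{6}$$

Now let $R=(P_{T_\alpha}-z)^{-1}$, and denote $\partial_\alpha$ by a dot. Differentiating the boundary problems gives $\dot R=-K_\alpha\dot T_\alpha\Gamma R$ and $\partial_zK_\alpha=RK_\alpha$. For $k>d+2$ the operator $R^{k-1}$ is of trace class, so that

$$\partial_\alpha\operatorname{Tr}R^k=-k\operatorname{Tr}\big(\dot T_\alpha\Gamma R^kK_\alpha\big)=-\frac1{(k-1)!}\operatorname{Tr}\big(\dot T_\alpha\,\partial_z^kG_\alpha\big).$$

We integrate this over $\alpha$ and use that the spectra at the two ends are opposite. In terms of

$$\Sigma(\mu)=\frac i\pi\int_0^\pi d\alpha\;\dot T_\alpha\,G_\alpha(\mu),\tag{7}$$

the outcome is

$$\operatorname{Tr}\,\partial_\mu^k\Sigma(\mu)=\frac2\pi\sum_\lambda\partial_\mu^k\arctan\frac\lambda\mu ,\tag{8}$$

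where $\lambda$ runs over the spectrum of $P_T$.

## 3 Spectral asymmetry from matrix bag boundary conditions

To integrate (8) we need a regularized trace. Fix an atlas of $Y$, with trivializations and a partition of unity. For a classical pseudodifferential operator $Z$, set

$$\operatorname{TR}Z=\int_Ydy\;\mathrm{f.p.}\!\int\frac{d^d\xi}{(2\pi)^d}\operatorname{tr}\sigma(Z)(y,\xi).$$

Here f.p. is the constant term in the expansion of the integral over a large ball. This linear functional is the ordinary trace on operators of order less than $-d$, and it vanishes on bundle endomorphisms.

We call a quantity *local* if it is the integral over $Y$ of an expression built from finitely many homogeneous symbol terms and their derivatives. For our operators, such quantities depend continuously on finitely many derivatives of the data at $Y$.

We use two known facts [16]. The finite part of $\operatorname{Tr}(Z|B|^{-s})$ at $s=0$, with $|B|$ set to $1$ on its kernel, differs from $\operatorname{TR}Z$ by a local term. Moreover, this finite part is itself local when $Z$ is a commutator. Hence $\operatorname{TR}[Z,Z']$ and $\eta(0,B)-\operatorname{TR}\operatorname{sign}B$ are local. Throughout, $\operatorname{sign}0=0$.

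If $Z$ is an operator with parameter, rescaling $\xi$ in each homogeneous term gives an expansion for $\mu\to\infty$,

$$\operatorname{TR}Z(\mu)\sim\sum_j\mu^j\,(c_j+c_j'\log\mu),\qquad c'_j=0\ \text{ for }j<0.\tag{9}$$

It can be differentiated term by term. The coefficient $-c_0'$ is the noncommutative residue of $Z(0)$, and

$$c_0(Z)=\int_Ydy\;\mathrm{f.p.}\!\int\frac{d^d\xi}{(2\pi)^d}\operatorname{tr}\sigma_{-d}(Z)(y,\xi,1)\tag{10}$$

is local. We define

$$\operatorname{Reg}Z=\operatorname{TR}Z(0)-c_0(Z).\tag{11}$$

High $\mu$-derivatives of a commutator have zero trace. Therefore $\operatorname{TR}[Z,Z']$ is a polynomial in $\mu$, and $\operatorname{Reg}$ vanishes on commutators.

Suppose that $\varphi$ is smooth on $[0,\infty)$, has an expansion of the form (9), and has the right side of (8) as its $k$-th derivative. Multiply this last relation by $\mu^{k-1-s}$ and integrate, which can be done term by term for $d+1<\operatorname{Re}s<k$. After $k-1$ partial integrations on both sides, one gets

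$$\eta(s)=-\cos\frac{\pi s}2\int_0^\infty d\mu\;\mu^{-s}\varphi'(\mu),\tag{12}$$

where the integrals over $[0,1]$ and $[1,\infty)$ are continued separately in $s$. Thus $\eta(s)$ is regular at zero precisely when $c_0'=0$, and then $\eta(0)=\varphi(0)-c_0$. We will apply this to $\varphi=\operatorname{TR}\Sigma$.

Let us first identify $\Sigma(0)$. For real $t\neq0$, the argument of $t\cos\alpha-i\sin\alpha$ changes by $-\pi\operatorname{sign}t$ along the path. From (6) it follows that $\Pi\Sigma(0)=\operatorname{sign}T_{\rm in}$. Since also $\Sigma(0)\Pi=\Sigma(0)$, we have

$$\Sigma(0)=\operatorname{sign}T_{\rm in}+[\Sigma(0),\Pi].\tag{13}$$

Next, write

$$2\operatorname{sign}T_{\rm in}=\operatorname{sign}(T_{\rm in}-T_{\rm out})+\operatorname{sign}(T_{\rm in}+T_{\rm out}).$$

The operators $T_{\rm in}\mp T_{\rm out}$ are self-adjoint and elliptic, with principal symbols $T\gamma\cdot\xi/|\xi|$ and $T$. Their signs are thus pseudodifferential, with the same principal symbols as $\operatorname{sign}B$ and $\operatorname{sign}T$.

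Two orthogonal projectors whose difference $\Delta=p-q$ is of order $-1$ have a relative index

$$\operatorname{ind}(p,q)=\dim(\operatorname{ran}p\cap\ker q)-\dim(\ker p\cap\operatorname{ran}q).$$

It is additive, and equals $\operatorname{Tr}\Delta^{2l+1}$ for $2l+1>d$ [17]. Since $\Delta^2$ commutes with $p$ and $q$, and $\Delta-\Delta^3=[pq,qp]$,

$$\Delta=\Delta^{2l+1}+\big[pq,\;qp\,(1+\Delta^2+\dots+\Delta^{2l-2})\big].$$

For self-adjoint $S$ and $S'$, with positive and negative spectral projectors $p_\pm$ and $p'_\pm$, we define the relative signature $n(S,S')=\operatorname{ind}(p_+,p'_+)-\operatorname{ind}(p_-,p'_-)$. The integer in (1) is

$$N=n(T_{\rm in}-T_{\rm out},B)+n(T_{\rm in}+T_{\rm out},T).\tag{14}$$

Applying the identity for $\Delta$ to the four pairs of projectors gives

$$2\operatorname{sign}T_{\rm in}=\operatorname{sign}B+\operatorname{sign}T+C+C',\tag{15}$$

where $C$ is a sum of four commutators, and $C'$ has order less than $-d$ and trace $N$.

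The noncommutative residue vanishes on commutators, on $C'$ and on $\operatorname{sign}T$. It also vanishes on $\operatorname{sign}B$, because $\eta(s,B)$ is regular at zero [1]. Hence $c_0'=0$ for $\Sigma$, and (12) yields

$$\eta(0,P_T)=\operatorname{Reg}\Sigma=\operatorname{TR}\operatorname{sign}T_{\rm in}+\operatorname{TR}[\Sigma(0),\Pi]-c_0(\Sigma).\tag{16}$$

We can now admit zero modes of $P_T$. The last two terms in (16) involve only symbols, so they keep their meaning. Replace $T$ by $T+\epsilon$, with $\epsilon>0$ small. By (6), this removes the zero modes. The resolvent is analytic in $\epsilon$, and (4) shows that the eigenvalue branches obey

$$\frac{d\lambda}{d\epsilon}=\frac{\|f\|_Y^2}{\|\psi\|^2}>0 .$$

Once the branches starting at zero are subtracted, (12) is continuous in $\epsilon$, since (9) is uniform. As $\epsilon\to0$, the left side of (16) therefore tends to $\eta(0,P_T)+\dim\ker P_T$. On the right side, $\operatorname{sign}(T_{\rm in}+\epsilon\Pi)$ exceeds $\operatorname{sign}T_{\rm in}$ by a projector of that same rank. So the equality between the first and last members of (16) holds in general.

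Inserting (15), we arrive at

$$\boxed{\;\eta(0,P_T)=\tfrac12\big[\eta(0,B)+N\big]+\Lambda\;}\tag{17}$$

with the local term

$$\Lambda=\operatorname{TR}\big([\Sigma(0),\Pi]+\tfrac12C\big)+\tfrac12\big[\operatorname{TR}\operatorname{sign}B-\eta(0,B)\big]-c_0(\Sigma).\tag{18}$$

This proves (1), with no restriction on the geometry or on the kernels of $A$, $B$ and $P_T$. The interior of $X$ enters only through $N$.

Since $n(S,S')\equiv\dim\ker S+\dim\ker S'$ mod 2, and $T_{\rm in}\pm T_{\rm out}$ have the same kernel, we also have

$$N\equiv\dim\ker B\pmod 2.\tag{19}$$

## 4 The local term for manifolds of product type

In this section $A_x=A$ near $Y$. Being local, $\Lambda=\Lambda(A,T)$ can be computed on the semi-infinite cylinder. There, $\Pi$ is the positive spectral projector of $A$, and

$$G_\alpha=(T_\alpha-M_A)^{-1},\qquad M_A=\frac{A-\omega}{z},\qquad \omega=\sqrt{A^2+\mu^2}.$$

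We allow $A$ to be shifted by a real constant. A pair $(A,T)$ will be called *generic* if $A$ and $T_{\rm in}+T_{\rm out}$ are invertible. Small shifts of $A$ and then of $T$ make any pair generic. For a generic pair, put $e(A,T)=\operatorname{Reg}\Sigma$. Equations (13) and (15) involve only operators on $Y$, so $e(A,T)$ equals the right side of (17). Since $e$, $B$ and $N$ are odd in $T$, so is $\Lambda$.

Every pair can be deformed to a *split* pair, with $T^2=1$ and $\nabla T=0$. To do so, move $T$ linearly to $\operatorname{sign}T$, and then remove the part of the connection which mixes its two eigenbundles. For a generic split pair, one has $B=TA$, $N=0$ and

$$\Sigma=\frac T2+\frac1\pi\arctan\frac B\mu .$$

Equation (12) gives $e=\frac12\eta(0,B)$. By continuity, $\Lambda=0$ for all split pairs.

To go beyond split pairs, we use Melrose's invariant [13]. For an invertible, parameter-elliptic family $Q(\mu)$ with $\mu\in\mathbb R$, it is

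$$\eta_{\rm M}(Q)=\frac i\pi\;\mathrm{f.p.}\!\int_{-\infty}^\infty d\mu\;\operatorname{TR}\big(\partial_\mu Q\;Q^{-1}\big).$$

It is additive under products. Any parameter-elliptic family can be made invertible by a smoothing perturbation, and different choices change $\eta_{\rm M}$ by an even integer. So $\eta_{\rm M}$ is defined mod 2 for all such families. Its variation is

$$\delta\eta_{\rm M}(Q)=\frac i\pi\widetilde{\operatorname{Tr}}\,(Q^{-1}\delta Q),\qquad 
\widetilde{\operatorname{Tr}}\,Z=\int_Ydy\int\frac{d^d\xi}{(2\pi)^d}\operatorname{tr}\sigma_{-d}(Z)\Big|_{\mu=-1}^{\mu=1},\tag{20}$$

where $Q^{-1}$ may be any parametrix, and $\widetilde{\operatorname{Tr}}$ is a trace. By (12), $\eta_{\rm M}(B-i\mu)=\eta(0,B)$ for invertible $B$. A small shift shows that this holds mod $\mathbb Z$ for any $B$.

The key step is to multiply the problems for $A$ and $-A$. Take a generic pair and let $T'=\pm T$. Using $M_AM_{-A}=-1$, we define

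$$\begin{aligned}Q^{(\alpha)}&=z\,(T_\alpha-M_A)(T'_\alpha-M_{-A})\\ &=T_\alpha(\omega+A)+(\omega-A)T'_\alpha+i\mu\,(T_\alpha T'_\alpha-1).\end{aligned}\tag{21}$$

Each factor is singular at $\mu=0$, but the product is a regular, parameter-elliptic family of order one. For $\mu>0$ it is invertible, since $\operatorname{Im}M_{\pm A}>0$ makes both factors injective. At $\mu=0$ it is triangular with respect to $\Pi$, with invertible diagonal blocks.

The operators $G_\alpha$ of the two problems are $(zT'_\alpha+A+\omega)Q^{-1}$ and $Q^{-1}(zT_\alpha-A+\omega)$, where $Q=Q^{(\alpha)}$. Up to a commutator, $\dot QQ^{-1}$ is therefore the sum of the two integrands in (7). Moreover, $\partial_\alpha(\partial_\mu Q\,Q^{-1})$ differs from $\partial_\mu(\dot QQ^{-1})$ by a commutator, and the finite part of the integral of a polynomial is zero. Thus,

$$\partial_\alpha\;\mathrm{f.p.}\!\int_0^\infty d\mu\,\operatorname{TR}(\partial_\mu Q\,Q^{-1})=-\operatorname{Reg}(\dot QQ^{-1}).$$

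Now, $Q^{(\pi)}(\mu)=-Q^{(0)}(-\mu)$. On integrating over $\alpha$, the two half-lines join and we obtain

$$e(A,T)+e(-A,T')=\eta_{\rm M}(Q^{(0)}).\tag{22}$$

Consider first $T'=T$. The terms $\eta(0,\pm B)$ cancel, and

$$\Lambda(A,T)+\Lambda(-A,T)\equiv\eta_{\rm M}(Q^{(0)})\quad\text{mod }\tfrac12\mathbb Z .$$

By continuity, this holds for all pairs. The left side is even in $A$, whereas the variation of the right side is odd. To see the latter, act on symbols of order $m$ by

$$\sigma_{m-j}(\xi,\mu)\mapsto(-1)^j\sigma_{m-j}(-\xi,\mu).$$

This map respects composition, fixes $T$, $\mu$ and $\omega$, and sends $A$ to $-A$. It multiplies the density in (20) by $(-1)^d=-1$. Hence the variation vanishes. Deforming to a split pair, we find $\Lambda(-A,T)=-\Lambda(A,T)$, and so

$$\Lambda(-A,-T)=\Lambda(A,T).\tag{23}$$

Next take $T'=-T$. Then $Q^{(0)}$ is the member $u=1$ of the family

$$Q_u=AT+TA+u\,[T,\omega]-i\mu\,(1+T^2).\tag{24}$$

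All members have the same principal symbol, and

$$Q_0=(1+T^2)^{1/2}(B-i\mu)(1+T^2)^{1/2}.$$

The replacement $(A,T)\to(-A,-T)$ preserves the left side of (22) and turns $Q_1$ into $Q_{-1}$. From (17), (20), (22) and (23) we get, for both signs,

$$2\Lambda\equiv\int_0^{\pm1}du\,V(u)\quad\text{mod }\tfrac12\mathbb Z,\qquad V(u)=\frac i\pi\widetilde{\operatorname{Tr}}\big(Q_u^{-1}[T,\omega]\big).$$

Both sides are continuous in $(A,T)$ and vanish for split pairs, so these congruences are equalities. Averaging over the two signs and integrating by parts, we find

$$\Lambda=\frac1{4\pi i}\int_{-1}^1du\,(1-|u|)\;\widetilde{\operatorname{Tr}}\,Z_u,\qquad Z_u=\big(Q_u^{-1}[T,\omega]\big)^2 .\tag{25}$$

It remains to compute the density $w$ of $\widetilde{\operatorname{Tr}}\,Z_u$, with $A$ unshifted. Take any $k$-fold primitive of the diagonal kernel of $\partial_\mu^kZ_u$. By the argument leading to (10), $w$ is the trace of the difference between its constant terms at $\mu=\pm\infty$. It is thus independent of coordinates and gauge. For a given value of $T$, it is a polynomial in $\nabla T$, $F$, the Riemann tensor and their covariant derivatives, of total weight $d$.

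Since $d$ is odd, each invariant monomial must have $d$ indices contracted with the $\epsilon$-tensor. Use symmetrized covariant derivatives as variables. A derivative of $T$ then carries at most one of these indices, and a curvature factor at most two, by the Bianchi identities. Weight $d$ leaves room only for $\nabla T$ and undifferentiated curvatures. As in [14], it follows that

$$w=\sum_Ip_I\wedge w_I .$$

Here the $p_I$ are monomials in the Pontryagin forms. The $w_I$ are exterior polynomials in the entries of $\nabla T$ and $F$, with $T$-dependent coefficients.

To determine the $w_I$, take $Y=Y'\times W$. Here $Y'$ is a flat torus carrying the gauge field and $T$, and $W$ is a closed spin manifold of dimension $4l$. Then $A=A'\gamma_W+D_W$, where $D_W$ and $\gamma_W$ are the Dirac and chirality operators of $W$.

Without changing $w$, we may add $e^{-A^2-\mu^2}$ to $\omega^2$, and use the parametrix $\sum_{j=1}^JQ_u^*(1+Q_uQ_u^*)^{-j}$ with $J$ large. This makes $Z_u$ an operator built from $A$, $T$ and $\mu$ alone. Off the kernel of $D_W$, the unitary operator $i\gamma_WD_W/|D_W|$ conjugates $A$ into $-A$, and commutes with $T$ and with functions on $Y'$. On the kernel, $A=\pm A'$ according to chirality. Since $w$ is odd in $A$, we conclude that

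$$\int_Ww=(\operatorname{ind}D_W)\,w'=\hat A[W]\;w',$$

where $w'$ is the density on $Y'$. The Pontryagin numbers of spin manifolds are linearly independent, so this fixes every $w_I$ in terms of flat tori.

On a flat torus of dimension $p$, the symbol of $Z_u$ is obtained by replacing $A$ with $\gamma\cdot\xi-i\gamma^j\nabla_j$ and acting on a local frame. The term $\sigma_{-p}$ is the one with $p$ factors of $\nabla$. After the spinor trace and the angular integration, their indices are contracted with an $SO(p)$-invariant tensor of odd rank $p$, which must be a multiple of $\epsilon$. They can therefore be antisymmetrized from the start.

Accordingly, let $\nabla$ now be the exterior covariant derivative. Let the $d\xi_j$ anticommute among themselves and commute with everything else. Put

$$\mathbb A=\gamma\cdot\xi-i(\gamma\cdot d\xi)\nabla,\qquad \Omega=\sqrt{\mathbb A^2+\mu^2},$$

and define $\mathbb Q_u$ by (24), with $\mathbb A,\Omega$ in place of $A,\omega$. All expansions in $d\xi$ terminate. The result is

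$$\boxed{\;\Lambda=\int_Y\hat A(Y)\wedge\sum_{p\ \rm odd}\tau_p\;}\tag{26}$$

with the $p$-forms

$$\tau_p=\frac1{4\pi i\,p!\,(2\pi)^p}\int_{-1}^1du\,(1-|u|)\int_{\mathbb R^p}\operatorname{tr}\big(\mathbb Q_u^{-1}[T,\Omega]\big)^2\Big|_{\mu=-1}^{\mu=1}.\tag{27}$$

In (27) the $\gamma$-matrices are those of dimension $p$, and the operator acts on a local frame before the trace is taken.

Every term in $[T,\Omega]$ contains the factor

$$[T,\mathbb A^2]=2i\,(\xi\cdot d\xi)\,\nabla T+(\gamma\cdot d\xi)^2\,[F,T].$$

If $[F,T]=0$, the integrand in (27) is proportional to $(\xi\cdot d\xi)^2=0$. Hence, for a manifold of product type and of any even dimension,

$$\boxed{\;\eta(0,P_T)=\tfrac12\big[\eta(0,B)+N\big]\qquad\text{if }[F,T]=0\text{ on }Y.\;}\tag{28}$$

This covers every $T$ in two dimensions. In any dimension, it covers position-dependent scalar angles, and arbitrary flavour matrices $T(y)$ when the gauge field acts only on colour.

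For constant $T=e^{-\theta}$, one has $B=A/\cosh\theta$ and $N=2\,\mathrm{ind}_{\rm APS}+\dim\ker A$. Here $\mathrm{ind}_{\rm APS}$ is the APS index, that is, the relative index of $\Pi$ and the non-negative spectral projector of $A$. Thus, for invertible $A$, the formula of [4] always holds mod $\mathbb Z$, and it is exact precisely when this index vanishes. For $T=\pm1$ on each component, (28) and (19) show that the multiplicative constant left open in [8] equals one.

In four dimensions, (27) can be evaluated in closed form. Let $r=|\xi|$ and $\mu=\pm1$. To the required order, $[T,\Omega]=[T,\mathbb A^2]/(2\sqrt{1+r^2})$, and only the cross term between its two parts survives. For $\xi$ along the third axis,

$$(\xi\cdot d\xi)(\gamma\cdot d\xi)^2=2ir\,\gamma^3\,d^3\xi .$$

The two eigenvalues of $\gamma^3$ extend the radial integral to the whole line, and

$$\widetilde{\operatorname{Tr}}\,Z_u=-\frac1{6\pi^2}\int_Y\int_{-\infty}^\infty\frac{r^3\,dr}{1+r^2}\operatorname{tr}\big(q^{-1}\nabla T\wedge q^{-1}[F,T]\big)\Big|_{\mu=-1}^{\mu=1},$$

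where $q=2rT-i\mu(1+T^2)$. At each point, choose an eigenbasis of $T$ with eigenvalues $t_j$, and put $b_j=\frac12(t_j+t_j^{-1})$. For $b,c>0$,

$$\int_{-\infty}^\infty\frac{r^4\,dr}{(r^2+1)(r^2+b^2)(r^2+c^2)}=\frac\pi{b+c}\Big[1-\frac1{(1+b)(1+c)}\Big].$$

With this integral, one obtains

$$\Lambda=-\frac1{48\pi^2}\int_Y\sum_{j,l}\frac{b_j+b_l}{t_jt_l\,(|b_j|+|b_l|)}\Big[1-\frac1{(1+|b_j|)(1+|b_l|)}\Big](\nabla T)_{jl}\wedge[F,T]_{lj}.\tag{29}$$

## 5 The asymmetry in a finite cylinder

We first test the integer $N$. Let $X=[0,L]\times Y_0$, and let $A$ be the Dirac operator on $Y_0$, with eigenvalues $a$. Impose $g=e^{-\theta_0}f$ at $x=0$ and $g=e^{-\theta_1}f$ at $x=L$. At the second end the inward normal is reversed, so the data in (2) and (3) are $-A$ and $T=-e^{-\theta_1}$. Therefore,

$$B=\frac A{\cosh\theta_0}\oplus\frac A{\cosh\theta_1}.$$

For each mode of $A$, the space $\mathcal H$ is spanned by $(1,e^{-aL})$. On it, $T_{\rm in}$ has the sign of $e^{-\theta_0}-e^{-\theta_1-2aL}$. Adding the signatures mode by mode, (28) gives

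$$\eta(0,P_T)=\eta(0,A)+\sum_a\big[\operatorname{sign}(a-a_*)-\operatorname{sign}a\big],\qquad a_*=\frac{\theta_0-\theta_1}{2L}.\tag{30}$$

This can be verified directly. For $\theta_0=\theta_1=\theta$, the combination $g-e^{-\theta}f$ solves a Dirichlet problem. If it is non-zero, the eigenvalues come in pairs $\pm\sqrt{a^2+(\pi n/L)^2}$ with $n\geq1$. If it vanishes, $\lambda=a/\cosh\theta$. So $\eta(0,P_T)=\eta(0,A)$, in agreement with (30).

For different angles, a zero mode has $f\propto e^{-ax}$ and $g\propto e^{ax}$, and it exists exactly when $a=a_*$. The eigenvalues decrease as $\theta_0$ grows, which reproduces the position and sign of each jump in (30). Note that the asymmetry depends on the length and on the angles, although $\eta(0,B)$ does not.

Our second example shows that matrix angles also affect the non-integer part. Let $Y_0$ be a flat three-torus and $E=\mathbb C^2$. Take $\nabla=d+i\epsilon v$, where $v$ is an off-diagonal Hermitian one-form on $Y_0$. In the convention (3), choose a constant $T=\operatorname{diag}(t_1,t_2)>0$ at $x=0$, and $T=1$ at $x=L$. By (6) there are no zero modes, so the asymmetry is smooth in $\epsilon$. At $\epsilon=0$, the same mode count as before gives zero.

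At the end $x=0$, the first derivative of $\eta(0,B)$ vanishes at $\epsilon=0$, since $v$ is off-diagonal. By (20), the second derivative is

$$-\frac i\pi\,\frac{(t_1+t_2)^2}{4t_1t_2}\sum_{j\ne l}\widetilde{\operatorname{Tr}}\big(\gamma\cdot v_{jl}\,R_l\;\gamma\cdot v_{lj}\,R_j\big),$$

where $R_j$ has symbol $(\gamma\cdot\xi-i\mu b_j)^{-1}$. The relevant term of the symbol has one derivative acting on $v$. With $n_j=\xi^2+b_j^2$, each trace equals $\int v_{jl}\wedge dv_{lj}$ times

$$4i\int\frac{d^3\xi}{(2\pi)^3}\Big[\frac{b_j}{n_jn_l}-\frac{2(b_j-b_l)\,\xi^2}{3\,n_jn_l^2}\Big]=\frac i{3\pi}\,\frac{b_1^2+4b_1b_2+b_2^2}{(b_1+b_2)^2}.$$

In (29), to the same order,

$$(\nabla T)_{jl}\wedge[F,T]_{lj}=\epsilon^2(t_1-t_2)^2\,v_{jl}\wedge dv_{lj}.$$

Adding $\frac12\eta(0,B)$ and $\Lambda$, this end contributes a Chern–Simons term $\frac{k\epsilon^2}{8\pi^2}\int\operatorname{tr}(v\wedge dv)$, with

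$$k=1+\frac13\Big(\frac{t_1-t_2}{1+t_1t_2}\Big)^2+\frac23\Big(\frac{t_1-t_2}{(1+t_1)(1+t_2)}\Big)^2.\tag{31}$$

The other end contributes the same term with $k$ replaced by $-1$, so that

$$\eta(0,P_T)=\frac{(k-1)\,\epsilon^2}{8\pi^2}\int_{Y_0}\operatorname{tr}(v\wedge dv)+O(\epsilon^3).$$

For equal angles, $k=1$ and the two ends cancel. For different angles, $k>1$. The independence of $\theta$ found in [4] therefore fails for matrix angles in four dimensions, even on a flat product manifold.

## 6 Spectral asymmetry on a surface

We now take $d=1$, with arbitrary metric and gauge field. The principal symbol of $\Pi$ is $1$ on one half-line in $\xi$ and $0$ on the other. Since $\Pi^2=\Pi$, all lower order terms vanish. Thus, apart from $c_0(\Sigma)$, every term in (18) is the same as for the product collar with the same $A$ and $T$. For that collar $\Lambda=0$. Denoting by $\delta$ the deviation from it, we have $\Lambda=-\delta c_0(\Sigma)$.

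For $\mu>0$, let $M$ map $f$ to $g$ on the curve at distance $x$ from $Y$, for solutions of $P\psi=z\psi$ in the region inside that curve. The operator $zM$ is $A_x$ plus a Dirichlet-to-Neumann operator, so it is classical with parameter. By (2), it obeys the Riccati equation

$$\partial_xM=A_xM+MA_x-z\,(1+M^2).$$

Let $a$ be the principal symbol of $A_x$, and now put $\omega=\sqrt{a^2+\mu^2}$. The leading symbol of $M$ is $m=(a-\omega)/z$. On $Y$ one has $\partial_xa=\kappa a$, where $\kappa$ is the geodesic curvature, positive for a disk.

At the next order, the only term absent in the product case is $\partial_xm=-\kappa am/\omega$. It must equal $2(a-zm)\,\delta m=2\omega\,\delta m$, and so

$$\delta m=-\frac{\kappa\,a\,m}{2\omega^2}.$$

Inserting this into (7), with $G_\alpha=(T_\alpha-M)^{-1}$, gives

$$\delta\sigma_{-1}(\Sigma)=\frac i\pi\,\delta m\int_0^\pi d\alpha\;\dot T_\alpha(T_\alpha-m)^{-2}=\frac i\pi\,\delta m\,\frac{2T}{T^2-m^2}.$$

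Write the eigenvalues of $T$ as $\varepsilon_je^{-\theta_j(y)}$, with $\varepsilon_j=\pm1$. At $\mu=1$, substitute $a=\sinh\rho$, so that $m=ie^{-\rho}$. Then (10) yields

$$\Lambda=-\frac1{4\pi^2}\int_Y\kappa\sum_j\varepsilon_j\int_{-\infty}^\infty\frac{\tanh\rho\;d\rho}{\cosh(\rho-\theta_j)}=-\frac1{4\pi}\int_Y\kappa\sum_j\varepsilon_j\tanh\frac{\theta_j}2 .\tag{32}$$

The operator $B$ can also be simplified. Let $A_\pm$ be the compressions of $A$ to the positive and negative eigenbundles of $T$. When $T$ is moved linearly to $\operatorname{sign}T$, the operator $B$ moves to $B_0=A_+\oplus(-A_-)$.

Along this path, $\eta(0,B)-\eta(0,B_0)-n(B,B_0)$ is local by the argument of section 3, and hence continuous. Its derivative is given by (20). The density there is linear in $\nabla T$, and all other factors are functions of $T$. It thus has the form $\operatorname{tr}[\phi(T)\nabla T]$, which is a total derivative. Consequently, $\eta(0,B)=\eta(0,B_0)+n(B,B_0)$.

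Let $N_0$ be the integer (14) with $B_0$ in place of $B$. By additivity of the relative signature,

$$\boxed{\;\eta(0,P_T)=\tfrac12\big[\eta(0,A_+)-\eta(0,A_-)+N_0\big]-\frac1{4\pi}\int_Y\kappa\sum_j\varepsilon_j\tanh\frac{\theta_j}2\;}\tag{33}$$

This holds for every local self-adjoint elliptic boundary condition on the surface. The first two terms are fixed by holonomies. On a boundary circle of length $\beta$, the spectrum of $A_\pm$ consists of progressions $\frac{2\pi}\beta(\mathbb Z+\nu)$ with $0\le\nu<1$. Each contributes $1-2\nu$ if $\nu\neq0$, and nothing if $\nu=0$.

If $T=e^{-\theta(y)}$ is a positive matrix, then $N_0=2\,\mathrm{ind}_{\rm APS}+\dim\ker A$. Let $\Phi=\int_X\operatorname{ch}(E)$ be the flux. Neither the index nor $\Phi$ changes when the collar is deformed to a product at fixed $A$. The APS theorem then turns (33) into

$$\eta(0,P_T)=\Phi-\frac1{4\pi}\int_Y\kappa\,\operatorname{tr}\tanh\frac{\theta(y)}2 .\tag{34}$$

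For the free operator on a disk with constant scalar $\theta$, this is $-\frac12\tanh(\theta/2)$. It agrees with equation (35) of [6], which was derived from the Debye expansion of Bessel functions.

## 7 Comments

Equation (17) contains the known spectral flow formulas. Along a path of data which closes up to a gauge transformation, $\Lambda$ returns to its initial value. The integrated smooth variation of each $\eta$-invariant is minus twice its spectral flow. Since $B$ is homotopic to $A_+\oplus(-A_-)$, one gets

$$\operatorname{SF}(P_T)=\tfrac12\big[\operatorname{SF}(A_+)-\operatorname{SF}(A_-)\big],$$

which is the main theorem of [10].

For manifolds of dimension four or more which are not of product type, (17) remains exact. In that case $\Lambda$ is determined by (18) from finitely many symbol terms, but we have not reduced it to a closed form. The four-dimensional results in [6, 7] show that it involves the extrinsic curvature.
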